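\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Analytic spacetimes with Poincar\'e symmetry and the uniqueness of $R$-spacetime}

\begin{abstract}
The ten Killing vectors of $R$-spacetime span the Poincar\'e algebra and stay analytic on the hypersurface $t=0$, where the metric is singular. In this paper all analytic singularities compatible with such a symmetry are determined. They form three families labelled by integers, and their generators and finite transformations are given explicitly. The closed four-manifolds carrying this symmetry are classified by finite labelled diagrams. Those with finite fundamental group are shown to be the projective and spherical completions of $R$-spacetime, up to a substitution $t\to t^a$.
\end{abstract}

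{\bf Keywords:} Killing vectors, $R$-spacetime, Poincar\'e group, compactification.

\section{Introduction}

A four-dimensional spacetime has at most ten independent Killing vectors \cite{W}. This number is reached by $R$-spacetime, whose metric is
\begin{equation}\label{R}
\frac{R^2}{c^2t^4}\left(R^2dt^2-|t\,d\mathbf x-\mathbf x\,dt|^2\right).
\end{equation}
Angsachon, Dhanawittayapol, Cheewaphutthisakun and Manida \cite{A} computed these vectors, integrated them, and showed that near an observer the transformations reduce to those of the Poincar\'e group. For $t\ne0$ the agreement becomes exact after a fractional-linear change of coordinates \cite{Ma}. What distinguishes $R$-spacetime from Minkowski space is therefore the hypersurface $t=0$, where the metric is singular but the generators remain analytic.

This hypersurface is a part of the projective infinity of Minkowski space \cite{CG,BH}. The generators are also known to extend to the conformal infinity \cite{Pe} and to a blow-up of the projective one \cite{Su}. Several homogeneous spaces at infinity are described in \cite{FO}, and Kloeckner \cite{Kl} showed how to modify any boundary by taking a power of its defining function. These are particular constructions. Classification theorems exist for analytic actions of some simple groups \cite{FM,Le}, including the Lorentz group on three-manifolds, and there is an algebraic theory for the translation group alone \cite{HT}. To our knowledge there is no such theorem for the Poincar\'e group.

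In this work we find all the ways in which the ten Killing vectors can extend analytically to points where the metric does not (Theorem 1). The generators of \cite{A} are the simplest case. We then classify all closed four-manifolds with this symmetry (Theorem 2) and show that a topological condition singles out $R$-spacetime among them, up to $t\to t^a$ (Theorem 3).

\section{Killing vectors and generators of symmetry in a Poincar\'e space}

Let $V$ be Minkowski space and $\mathfrak l=\mathfrak{so}(1,3)$. We write vectors as $X=(X^+,X^-,X_\perp)$, where $X^\pm=X^0\pm X^1$ and $X_\perp=(X^2,X^3)$, so that
\[
Q(X)=\langle X,X\rangle=X^+X^--|X_\perp|^2 .
\]
By a \emph{Poincar\'e space} we mean a connected real-analytic four-manifold $M$ without boundary, with analytic vector fields $T_e$, $L_A$ depending linearly on $e\in V$, $A\in\mathfrak l$, such that
\begin{equation}\label{comm}
[T_e,T_{e'}]=0,\qquad [T_e,L_A]=T_{Ae},\qquad [L_A,L_{A'}]=-L_{[A,A']},
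\end{equation}
and such that on some nonempty open set they give ten independent Killing vectors of a Lorentzian metric. The fields need not be complete. An isomorphism is an analytic diffeomorphism that preserves each field. The degenerate geometries of \cite{Hu} fall outside this definition.

A metric with ten Killing vectors has constant curvature \cite{W}. Here it is flat, since the de Sitter and anti-de Sitter algebras are simple. The $T_e$ span the radical of its Killing algebra, so they are its translations. Hence the open set $M_0$ on which the $T_e$ span the tangent space is nonempty, and by analyticity it is dense. We call $M_\infty=M\setminus M_0$ the \emph{infinity} of $M$.

The construction of Minkowski coordinates on $M_0$ is classical. Write $L_A=T_{\omega(A)}$ pointwise, with $V$-valued functions $\omega(A)$. Then (\ref{comm}) gives
\[
T_e\,\omega(A)=Ae,\qquad \omega([A,A'])=A\,\omega(A')-A'\omega(A).
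\]
By Whitehead's lemma $H^1(\mathfrak l,V)=0$, so the second relation means that $\omega(A)=AX$. The vector $X$ is unique and depends linearly on $\omega$. The first relation now gives
\begin{equation}\label{X}
T_eX=e,\qquad L_AX=AX .
\end{equation}
Thus $X:M_0\to V$ is a local diffeomorphism that turns our fields into the standard generators. If $X$ extends analytically to a point, then by (\ref{X}) this point lies in $M_0$. It remains to find the possible singularities of $X$.

Let $p\in M_\infty$, and let $\mathfrak h$ be the subalgebra of those $A$ for which $L_A(p)=0$. Choose points $p_j\to p$ of $M_0$ such that the directions of $X(p_j)\ne0$ converge to the direction of a vector $m$. The annihilator in $\mathfrak l$ of a nonzero vector is always three-dimensional, so it depends continuously on the direction. Hence $\mathfrak h$ contains the annihilator $\mathfrak l_m$ of $m$. The map $A\mapsto Am$ identifies $\mathfrak l/\mathfrak l_m$ with the orthogonal complement of $m$. The only proper $\mathfrak l_m$-invariant subspaces of this complement are $0$ and, for null $m$, the line $\mathbb Rm$. Therefore
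\begin{equation}\label{alt}
\mathfrak h\,m\subset\mathbb Rm\qquad\text{or}\qquad\mathfrak h=\mathfrak l .
\end{equation}

Consider the first possibility, and rotate the axes so that $m_\perp=0$, $m^+\ne0$. We introduce the variables
\begin{equation}\label{wsz}
w=\frac1{X^+},\quad s=\frac{Q(X)}{(X^+)^2},\quad z=(z_1,z_2)=\frac{X_\perp}{X^+},
\end{equation}
so that $X=W/w$ with $W=(1,\,s+|z|^2,\,z)$. By the chain rule, the ten generators are
\begin{equation}\label{gen}
\begin{gathered}
C_i=\partial_{z_i},\qquad J=z_1\partial_{z_2}-z_2\partial_{z_1},\qquad B=E+z\cdot\partial_z,\\
D_i=(s+|z|^2)\partial_{z_i}-2z_iB,\qquad
T_e=2\langle W,e\rangle Y+w\,(e_\perp\cdot\partial_z-e^+B),
\end{gathered}
\end{equation}
where $E=w\partial_w+2s\partial_s$ and $Y=w\partial_s$. Here $J$ is the rotation about the $X^1$ axis, $B$ is the boost along it, and $C_i$, $D_i$ are the null rotations preserving $X^+$ and $X^-$ respectively.

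Every nonzero combination of $C_1,C_2$ gives $m$ a transverse component. By (\ref{alt}) the fields $C_1,C_2$ are independent at $p$, while $J(p)=0$. The identity $J=z_1C_2-z_2C_1$ holds on a dense set, so $z$ is analytic near $p$ and $z(p)=0$. Next, $T_ez=we_\perp$ when $e^+=0$, and $D_1z_1=s+|z|^2-2z_1^2$. Hence $w$ and $s$ are analytic too. Moreover $w(p)=0$, since otherwise $X$ would be analytic at $p$.

Flowing out of the surface $z=0$ along $C_1,C_2$, we obtain coordinates $(u,v,z)$ in which $C_i=\partial_{z_i}$. The functions $w,s$ depend only on $(u,v)$. The fields $E=B-z\cdot\partial_z$ and $Y=T_{(0,1,0)}$ are analytic, annihilate $z$ and commute with the $C_i$. So they are fields on the $(u,v)$-plane, and
\begin{equation}\label{plane}
Ew=w,\qquad Es=2s,\qquad Yw=0,\qquad Ys=w .
\end{equation}
In particular $(dw\wedge ds)(E,Y)=w^2\not\equiv0$, and $[E,Y]=-Y$.

Suppose that $w$ and $s$ vanish to the exact orders $a\ge1$ and $b\ge0$ along a coordinate line $u=0$. Then $Yw=0$ shows that $u$ divides $Yu$. Hence $u^b$ divides $Ys=w$, that is,
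\begin{equation}\label{ba}
b\le a .
\end{equation}

If $E(p)=0$, we need to linearize $E$. By the Poincar\'e--Dulac theorem, $E$ is formally the sum of commuting semisimple and nilpotent vector fields, and the semisimple one equals $\lambda u\partial_u+\lambda'v\partial_v$ in suitable complex formal coordinates (see \cite{Zu}). The nilpotent part annihilates every eigenfunction of $E$, in particular $w$ and $s$. Since $dw\wedge ds\not\equiv0$, it is zero.

Call the eigenvalue of a monomial its weight. The series $s$ and $w^2$ have weight $2$ and are not proportional, so there are two different monomials of weight $2$. Their exponent vectors are linearly independent, and hence $\lambda,\lambda'$ are rational. Let $N$ be a common denominator. The complexified flow $\phi$ of $E$ at time $2\pi iN$ has the Taylor series of the identity, so it is the identity. We can now use the standard averaging argument \cite{Zu}. If $\ell$ is a real linear eigenfunction of the linear part of $E$ with eigenvalue $\lambda$, then
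\[
u=\frac1{2\pi N}\int_{-\pi N}^{\pi N}e^{-i\lambda\theta}\,\ell\circ\phi_{i\theta}\,d\theta
\]
is real-analytic, has linear part $\ell$, and satisfies $Eu=\lambda u$. Doing the same for $\lambda'$, we get $E=\lambda u\partial_u+\lambda'v\partial_v$ in real-analytic coordinates. At least one weight is positive, because $w$ has weight $1$.

There are four cases to consider.
\begin{enumerate}
\item \underline{The field $E$ does not vanish at $p$.} Take coordinates $(u,\tau)$ centred at $p$ with $E=\partial_\tau$. By (\ref{plane}), after a change of $u$,
\[
w=\pm e^\tau u^a,\qquad s=e^{2\tau}u^bh(u),\qquad h(0)\ne0,
\]
and $b\le a$ by (\ref{ba}). Since $b\neq2a$, the functions $ue^{\tau/a}$ and $e^{(2-b/a)\tau}h(u)$ are coordinates. Calling them $u$ and $v$, we get $w=\pm u^a$, $s=u^bv$.

\item \underline{Both weights are positive.} Let $0<\lambda\le\lambda'$. The functions $Yu$ and $Yv$ have weights $\lambda-1$ and $\lambda'-1$, so $Yu=c_1$ and $Yv=c_2u^j$ with constants $c_1,c_2$. If $c_1\ne0$, we replace $v$ by $v-c_2u^{j+1}/((j+1)c_1)$, which has the same weight, and exchange the names of the coordinates. In either case we arrive at $Y=c_3u^j\partial_v$ with $c_3\ne0$ and some $j\ge0$. Then (\ref{plane}) gives, after rescaling $u$,
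\[
w=\pm u^a,\qquad s=c_4u^{a-j}v+c_5u^{2a},\qquad j\le a,\quad c_4\ne0 .
\]
Putting $b=a-j$ and taking $s/u^b$ as the new $v$, we again get $w=\pm u^a$, $s=u^bv$.

\item \underline{One weight is not positive.} Let $\lambda>0\ge\lambda'$. The monomials of weight zero are the powers of one monomial $u^\mu v^{\mu'}$ with $\mu\ge0$, $\mu'>0$. All monomials of a given weight are multiples of the lowest one. Therefore
\[
w=u^av^{a'}f,\qquad s=u^bv^{b'}h,\qquad f(p)h(p)\ne0 .
\]
Here $a\ge1$, because $w$ has positive weight, and so $b\le a$. The vector $(2a-b,\,2a'-b')$ has weight zero and a positive first entry. It is thus a positive multiple of $(\mu,\mu')$, which gives $a'\ge1$. Applying (\ref{ba}) to the line $v=0$, we get $b'\le a'$.

The determinant $\Delta=ab'-a'b$ is not zero, since otherwise the weights would force $b=2a$. So the factors $|f|$ and $|h|$ can be absorbed by multiplying $u$ and $v$ by suitable products of their powers. Exchanging $u$ and $v$ if necessary, we may assume $\Delta>0$.

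\item \underline{All Lorentz generators vanish at $p$.} This is the second possibility in (\ref{alt}). By the theorem of Guillemin--Sternberg and Kushnirenko \cite{GS}, a semisimple Lie algebra of analytic vector fields is analytically linearizable near a common zero. The nontrivial four-dimensional real representations of $\mathfrak l$ are the vector and the spinor one. The latter has an open orbit, which (\ref{X}) excludes. So there are coordinates $y\in V$ with $L_A=Ay$. Put $q=Q(y)$.

By (\ref{comm}), each Taylor term of $T_e(y)$ is a Lorentz-covariant polynomial, linear in $e$. Hence
\[
T_e=f(q)\,e+h(q)\langle y,e\rangle\,y,
\]
and restriction to the time axis shows that the series $f,h$ converge. We have pointwise $T_{Ay}=fL_A=T_{fAX}$ for every $A$, and so $fX=y$ on $M_0$. As $X$ is not analytic at $p$, it follows that $f=q^kf_1(q)$ with $k\ge1$ and $f_1(0)\ne0$. Replacing $y$ by $f_1^{1/(2k-1)}y$, with the real odd root, we get $X=y/q^k$.
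\end{enumerate}

In each case the generators are found by solving (\ref{plane}) or (\ref{X}). This proves the following result.

\medskip\noindent{\bf Theorem 1.} {\it Near any point at infinity of a Poincar\'e space, after a rotation of the axes of $V$, there are analytic coordinates of one of three types.
\begin{description}
\item[Type I:] $X=W/w$ with $w=\pm u^a$, $s=\pm u^bv$, for integers $a\ge1$, $0\le b\le a$. The point has $u=0$, $z=0$. The generators are (\ref{gen}) with
\begin{equation}\label{I}
E=\frac1a\big(u\partial_u+(2a-b)v\partial_v\big),\qquad Y=\pm u^{a-b}\partial_v .
\end{equation}
\item[Type II:] $X=W/w$ with $w=\pm u^av^{a'}$, $s=\pm u^bv^{b'}$, for integers $a,a'\ge1$ and $b,b'$ with $0\le b/a<b'/a'\le1$. The point is the origin. The generators are (\ref{gen}) with $\Delta=ab'-a'b$ and
\begin{equation}\label{II}
\begin{aligned}
E&=\Delta^{-1}\big((b'-2a')u\partial_u+(2a-b)v\partial_v\big),\\
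Y&=\pm\Delta^{-1}u^{a-b}v^{a'-b'}(av\partial_v-a'u\partial_u).
\end{aligned}
\end{equation}
\item[Type III:] $X=y/q^k$ with $q=Q(y)$, for an integer $k\ge1$. The point is the origin. The generators are
\begin{equation}\label{III}
L_A=Ay,\qquad T_e=q^ke-\frac{2k}{2k-1}\,q^{k-1}\langle y,e\rangle\,y .
\end{equation}
\end{description}
The sign in $Y$ is the product of the signs in $w$ and $s$. Conversely, each of these formulas defines a Poincar\'e space.}

\medskip
The converse holds because the listed fields are polynomial and, on a dense open set, are pull-backs of the standard generators by $X$.

The integers are invariants. On the hypersurface $u=0$, for example, $a$ is the pole order of a generic component of $X$, and $2a-b$ is the pole order of $Q(X)$. Type I with $(a,b)=(1,0)$ is the projective infinity, and with $(a,b)=(1,1)$ it is Penrose's null infinity. The cases $b=0$ and $b=a$ arise from these by Kloeckner's construction \cite{Kl}. Type III with $k=1$ is the vertex of the conformal light cone at infinity, and particular corners of type II occur in \cite{Su}.

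\section{The symmetry transformations in a Poincar\'e space}

By (\ref{X}), the finite transformations act on $X$ exactly as $\tilde X=\Lambda X+e$. So no differential equation has to be integrated. Put
\[
Z=\Lambda W+we,\qquad \kappa=Z^+,\qquad \Theta=2\langle\Lambda W,e\rangle+wQ(e).
\]
Since $\tilde X=Z/w$ and $Q(W)=s$, the definitions (\ref{wsz}) give
\begin{equation}\label{fin}
\tilde w=\frac w\kappa,\qquad \tilde s=\frac{s+w\Theta}{\kappa^2},\qquad \tilde z=\frac{Z_\perp}{\kappa}.
\end{equation}
For types I and II we solve (\ref{fin}) for $\tilde u,\tilde v$. For type III we use $Q(\Lambda y+q^ke)=q\Omega$, with $\Omega$ as below. The transformations near the identity are as follows.
\begin{description}
\item[Transformation of type I:] with the sign as in (\ref{I}),
\begin{equation}
\tilde u=\kappa^{-1/a}u,\qquad \tilde v=\kappa^{b/a-2}\big(v\pm u^{a-b}\Theta\big).
\end{equation}
\item[Transformation of type II:] with the sign as in (\ref{II}) and $\Omega=1\pm u^{a-b}v^{a'-b'}\Theta$,
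\begin{equation}
\tilde u=\big(\kappa^{2a'-b'}\Omega^{-a'}\big)^{1/\Delta}u,\qquad
\tilde v=\big(\kappa^{b-2a}\Omega^{a}\big)^{1/\Delta}v .
\end{equation}
\item[Transformation of type III:] with $\Omega=1+2q^{k-1}\langle\Lambda y,e\rangle+q^{2k-1}Q(e)$,
\begin{equation}
\tilde y=\Omega^{-k/(2k-1)}\big(\Lambda y+q^ke\big).
\end{equation}
\end{description}
These maps are analytic across infinity as long as $\kappa$ and $\Omega$ are positive.

\section{The closed Poincar\'e spaces}

Now let $M$ be compact, so that the fields are complete. Each component of $M_0$ is an orbit of the translations, and by (\ref{X}) it is mapped bijectively onto $V$ by $X$. We call these copies of Minkowski space \emph{sheets}. By Theorem 1 there are finitely many of them. The centre of the covering group acts trivially on every sheet, so the connected Poincar\'e group itself acts on $M$.

We show that $M$ is described by a finite diagram. As in the work of Uchida and Lentas on Lorentz groups (see \cite{Le}), we pass to the fixed set of a compact subgroup. Let $F$ be the zero set of $J$, and let $\sigma$ be the rotation by $\pi$ about the $X^2$ axis. It preserves $F$ and exchanges $X^+$ with $X^-$. At a point of $F$ where the first case of (\ref{alt}) holds we have $Jm\in\mathbb Rm$, so $m_\perp=0$. Theorem 1 therefore applies along $F$ with the given axes or with the axes turned by $\sigma$. Locally $F$ is given by $X_\perp=0$, $z=0$ or $y_\perp=0$, so it is a closed analytic surface.

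Every $SO(3)$-orbit meets $F$. A point fixed by the rotations about two different axes is fixed by all rotations, so the orbit meets $F$ in a single $\sigma$-orbit. Thus $F/\sigma=M/SO(3)$ is connected. Since $\sigma$ fixes the origin of each sheet, $F$ is connected as well.

Each sheet meets $F$ in an $(X^+,X^-)$-plane. The four open quadrants of this plane are called \emph{faces}, and each carries the pair of signs $\epsilon=(\epsilon^+,\epsilon^-)$ of $X^\pm$. The zeros of $B$ in $F$ are called \emph{vertices}. On $F$ we have $X^+=1/w$ and $X^-=s/w$. So near a vertex there are coordinates, centred at it, with
\begin{equation}\label{mon}
X^\pm=\epsilon^\pm\,u^{-\alpha^\pm}v^{-\beta^\pm},\qquad \alpha,\beta\in\mathbb Z^2 .
\end{equation}
Write $\bar\alpha=(\alpha^-,\alpha^+)$ for the mirror image of $\alpha$, and let $\mathcal K$ be the set of nonzero integer vectors with $\alpha^+\ge\alpha^-\ge0$. Substituting $\alpha=(a,a-b)$ in Theorem 1, we see that $\{\alpha,\beta\}$ or $\{\bar\alpha,\bar\beta\}$ is one of
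\begin{equation}\label{adm}
\begin{array}{ll}
\text{type 0 (origin of a sheet):}&\{(-1,0),(0,-1)\},\\
\text{type I:}&\{\alpha,(0,-1)\},\quad\alpha\in\mathcal K,\\
\text{type II:}&\{\alpha,\beta\},\quad\alpha,\beta\in\mathcal K\text{ not parallel},\\
\text{type III:}&\{(k,k-1),(k-1,k)\},\quad k\ge1 .
\end{array}
\end{equation}
We call these pairs and their mirror images \emph{admissible}.

The rest of $F$ consists of finitely many orbits of $B$, which we call \emph{edges}. The \emph{label} $\alpha$ of an edge is the pair of pole orders of $X^+,X^-$ along it. The function $|X^+|^{\alpha^-}/|X^-|^{\alpha^+}$ extends to the edge with finite nonzero values. The flow of $B$ rescales it at the rate $\alpha^++\alpha^-\ne0$. So an edge is never a circle, and it is an arc joining two vertices.

Identify a face with $\mathbb R^2$ by means of $(\log|X^+|,\log|X^-|)$. By (\ref{mon}), a small corner of the face at a vertex becomes a translate of the open cone spanned by $\alpha$ and $\beta$. Different corners are disjoint, so their cones do not overlap.

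The closed cones also cover the plane. Indeed, a ray of irrational slope has an accumulation point in $F$ outside the faces. This point cannot lie on an edge, because near a point of an edge the logarithms stay at a bounded distance from the line $\mathbb R\alpha$. So it is a vertex, and the direction of the ray lies in the cone of a corner. Finally, an edge of the face with label $\alpha$ joins two different corners, whose cones must be the two adjacent to the ray $\mathbb R_+\alpha$. Thus the labels of a face go once round the origin.

We have obtained a \emph{diagram} in the following sense. It is a closed connected surface divided into finitely many polygonal faces, with four edges at each vertex, a label in $\mathbb Z^2$ on each edge and a pair of signs on each face, such that:
\begin{description}
\item[(D1)] At each vertex opposite edges have equal labels, and the two labels form an admissible pair.
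\item[(D2)] The labels round each face are $(0,-1),\alpha_1,\dots,\alpha_r,(-1,0)$, and the cones spanned by cyclically consecutive labels cover the plane without overlap.
\item[(D3)] Crossing an edge with label $\alpha$ multiplies $\epsilon^\pm$ by $(-1)^{\alpha^\pm}$.
\item[(D4)] There is an involution $\sigma$ of the decomposition that fixes each vertex of type 0 and exchanges the two components of all labels and signs.
\end{description}
In any diagram the four faces at a vertex of type 0 have the four different pairs of signs, and we again call them a sheet. The involution is determined by the other data. By (D2), a face has at most one edge with a given label and at most one corner with a given pair of labels. An isomorphism of diagrams is a bijection of cells preserving incidence, labels and signs.

\begin{enumerate}
\item \underline{The diagram determines the space.} An isomorphism between the diagrams of $M$ and $M'$ matches their sheets. Identifying matched sheets through $X$, we get an equivariant diffeomorphism $\Phi:M_0\to M_0'$.

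At corresponding vertices take the four-dimensional charts of Theorem 1. For types I and II choose the signs of $u,v$ so that $u,v>0$ describes corresponding faces. Then $X$ has the same expression in both charts, and equal local components of $M_0$ and $M_0'$ lie in matched sheets. For type III the same holds with no choice, since the signs of $X^\pm$ distinguish the four faces. So $\Phi$ is the identity in these charts, and it extends analytically near the vertices.

Any point of $M_\infty$ can be rotated into $F$ and then boosted arbitrarily close to a vertex. By equivariance, $\Phi$ and $\Phi^{-1}$ extend analytically everywhere.

\item \underline{Every diagram comes from a space.} Identify each face with the quadrant of the $(X^+,X^-)$-plane given by its signs. By (D3), formula (\ref{mon}) maps the four open quadrants of the $(u,v)$-plane bijectively onto the four faces at a vertex. We take the whole $(u,v)$-plane as a chart on the open star of that vertex.

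Let the two ends of an edge have the pairs $\{\alpha,\beta\}$ and $\{\alpha,\beta'\}$. By (D2), $\beta'=\nu\alpha-\mu\beta$ with $\mu>0$. The transition map is
\[
u=\pm u'|v'|^{\nu},\qquad v=\pm|v'|^{-\mu},
\]
which is analytic across the edge. As for toric surfaces \cite{Fu}, (D2) makes the closure of each face a compact polygon. We obtain a closed analytic surface $F$ with the given decomposition. The involution $\sigma$ exchanges $X^+$ and $X^-$ on each sheet and sends charts to charts, so it is analytic.

Let $F_1$ be the closure of the time axes $X^+=X^-$ of the sheets. By (\ref{adm}), a time axis ends either at a vertex of type III or at the point $X^-/X^+=1$ of an edge with label $(a,a)$. Every such point is reached by time axes from both sides. Near each point of $F_1$ there are coordinates $(\tau,\rho)$ in which $\sigma(\tau,\rho)=(\tau,-\rho)$. In a sheet, at a vertex of type III and on an edge, they are defined respectively by
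\begin{equation}\label{axis}
(X^0,X^1)=(\tau,\rho),\qquad \frac{(\tau,\rho)}{(\tau^2-\rho^2)^k},\qquad \pm\frac{(1,\rho)}{\tau^a}.
\end{equation}

Define $M$ as the quotient of $S^2\times F$ by the relations $(n,p)\sim(-n,\sigma p)$ for all $p$, and $(n,p)\sim(n',p)$ for $p\in F_1$. Away from $F_1$ this is a quotient by a free analytic involution. Near $F_1$ we use $(\tau,\rho n)\in\mathbb R\times\mathbb R^3$ as a chart. These charts are compatible, since an analytic function that is even in $\rho$ is analytic in $\rho^2$. So $M$ is a closed connected analytic manifold. Over the sheets the vector $X=(X^0,X^1n)$ is a local diffeomorphism to $V$, and we pull back the ten generators by it.

We check that they extend analytically to all of $M$. Near $F_1$, the three cases of (\ref{axis}) give Minkowski space, type III, and type I with $b=0$. Let now $p\notin F_1$ be a point at infinity. Replacing $p$ by $\sigma p$ if necessary, we may assume that the labels at $p$ lie in $\mathcal K\cup\{(0,-1)\}$. After a monomial change of $u,v$, the functions $w=1/X^+$ and $s=X^-/X^+$ on $F$ then have the form of type I or II, and $s(p)\ne1$.

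In the four-dimensional model with these $w$ and $s$, the rotations $C_i-D_i$ equal $(1-s)\partial_{z_i}$ on the surface $z=0$. They are therefore transversal to it at $p$. Send $(n,p')$ to the image of $p'$ under a small rotation taking the first axis $n_1$ to $n$. This is an analytic diffeomorphism from a neighbourhood of $(n_1,p)$ onto an open subset of the model, and it preserves $X$. So the generators are analytic near $(n_1,p)$, and by rotational symmetry near every $(n,p)$. The zero set of $J$ is the image of $\{n_1\}\times F$, so $M$ has the given diagram.
\end{enumerate}

Together these two steps give the classification.

\medskip\noindent{\bf Theorem 2.} {\it Isomorphism classes of closed Poincar\'e spaces are in one-to-one correspondence with isomorphism classes of diagrams. In particular, there are only countably many such spaces, and they have no continuous parameters.}

\medskip
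Examples can be built by the method of Davis and Januszkiewicz \cite{DJ}. Take a mirror-symmetric sequence as in (D2) whose consecutive pairs are admissible, and let $d$ be the number of classes $\{\alpha_j,\bar\alpha_j\}$. Put
\[
g_\alpha=(\alpha\bmod2,\ \gamma_\alpha)\in\mathbb Z_2^2\times\mathbb Z_2^d,
\]
where $\gamma_\alpha$ is the basis vector belonging to the class of $\alpha$, and $\gamma_\alpha=0$ for the labels $(0,-1)$ and $(-1,0)$. Take one polygon for each element $g$ of this group, with signs given by the first two entries of $g$. Glue it to the polygon $g+g_\alpha$ along the side $\alpha$. Consecutive elements $g_\alpha$ are distinct and nonzero, so four faces meet at each vertex. The $g_\alpha$ generate the group, so the surface is connected. Exchanging the first two entries gives $\sigma$.

Every admissible pair lies in such a sequence. For types I and II one adds the mirror image and, if no diagonal label is present, the label $(1,1)$. Hence \emph{every local form of Theorem 1 occurs in a closed space}.

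If consecutive labels are linearly independent modulo $2$, the factor $\mathbb Z_2^d$ can be dropped, and we get a compactification of a single Minkowski space. The choice $\alpha_1=(1,1)$ gives the projective compactification. The choice $\alpha_1=(k,k-1)$, $\alpha_2=(k-1,k)$ gives the conformal one for $k=1$, and pairwise non-isomorphic further ones for $k=3,5,\dots$

\section{Connection with $R$-spacetime}

For $a\ge1$, let $\mathbb S_a$ be the quotient of $(V\times\mathbb R)\setminus\{0\}$ by $(\xi,\tau)\mapsto(\lambda^a\xi,\lambda\tau)$, $\lambda>0$. It is diffeomorphic to $S^4$. It is a Poincar\'e space with
\begin{equation}\label{Sa}
X=\xi/\tau^a,\qquad \tilde\xi=\Lambda\xi+\tau^ae,\qquad\tilde\tau=\tau .
\end{equation}
For odd $a$ we may also divide by $\lambda=-1$. This gives a Poincar\'e space $\mathbb P_a$ diffeomorphic to $\mathbb{RP}^4$.

The space $R$ with metric (\ref{R}) is the chart $(\xi^0,\xi^i,\tau)=(-R^2,Rx^i,ct)$ of $\mathbb P_1$, or of its double cover $\mathbb S_1$. Indeed, in agreement with \cite{Ma}, the functions
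\[
X^0=-\frac{R^2}{ct},\qquad X^i=\frac{Rx^i}{ct}
\]
turn (\ref{R}) into the Minkowski metric. The generators of \cite{A} become
\[
H=\frac{R^2}{c}\,\partial_{X^0},\qquad K_i=\frac Rc\,\partial_{X^i},\qquad
P_i=\frac1R\big(X^i\partial_{X^0}+X^0\partial_{X^i}\big),
\]
together with the rotations. Their finite transformations are $\tilde t=-R^2t/\tilde\xi^0$, $\tilde x^i=-R\tilde\xi^i/\tilde\xi^0$. The hypersurface $t=0$ has type I with $(a,b)=(1,0)$. In this chart, passing to $\mathbb S_a$ amounts to the substitution $ct=\tau^a$.

We show that these are the only closed Poincar\'e spaces with positive Euler characteristic. The fixed set of a circle action on a closed manifold has the same Euler characteristic as the manifold \cite{Ko}, so $\chi(M)=\chi(F)$. A diagram has twice as many edges as vertices, and a face has $r+2$ corners. Hence
\begin{equation}\label{chi}
4\chi(M)=\sum_{\text{faces}}(2-r)=\sum_{\text{sheets }U}\delta(U),
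\end{equation}
where $\delta(U)$ is the sum of $2-r$ over the four faces of $U$.

Fix a sheet. The faces $(+,+)$ and $(+,-)$ share an edge of the light cone, so they have the same label $\alpha_1$, which we call $\varphi\in\mathcal K$. Likewise the faces $(-,-)$ and $(-,+)$ have a common first label $\psi\in\mathcal K$. By (D4) the sequences $\alpha_1,\dots,\alpha_r$ of the four faces are
\[
\begin{array}{lll}
\text{timelike:}&(+,+):\ \varphi,\dots,\bar\varphi,&\quad(-,-):\ \psi,\dots,\bar\psi,\\
\text{spacelike:}&(+,-):\ \varphi,\dots,\bar\psi,&\quad(-,+):\ \psi,\dots,\bar\varphi .
\end{array}
\]
If both $\varphi$ and $\psi$ are diagonal, every face has $r=1$, and $\delta=4$. If neither is diagonal, every face has $r\ge2$, and $\delta\le0$. If exactly one is diagonal, one face has $r=1$ and the others have $r\ge2$, so $\delta\le1$.

Consider a sheet $U$ with $\delta(U)=1$, say with $\psi$ diagonal; the other case is symmetric. Its face $(+,+)$ has only the labels $\varphi,\bar\varphi$ at infinity, so $\varphi=(k,k-1)$ by (\ref{adm}). Its face $(+,-)$ has only the labels $\varphi,\psi$. These two faces meet at a vertex $p$ of type I. The other two faces at $p$ share an edge of a light cone, so they lie in one sheet $U'$.

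By (D3), crossing an edge with label $\varphi$ exchanges timelike and spacelike faces. Neighbouring faces share both ends of their common edge. Therefore the spacelike face of $U'$ at $p$ begins with $\varphi,\bar\varphi$. Neither its first nor its last label is diagonal, so all faces of $U'$ have $r\ge2$. The timelike face of $U'$ at $p$ begins with $\varphi,\psi$, so by (D4) it has the labels $\varphi,\psi,\bar\varphi$ and $r=3$.

This timelike face determines $p$, and hence $U$. So different sheets with $\delta=1$ give different faces with $r=3$. Each of these faces contributes $-1$ to a sheet in which no face contributes a positive amount. It follows from (\ref{chi}) that $\chi(M)\le0$ unless some sheet has $\delta=4$.

Suppose that $\delta(U)=4$. The faces of $U$ are triangles, all with the same label $(a,a)$ at infinity. The faces on the other side of these four edges are triangles too, because both ends of each edge have type I. They are joined to one another along light cones and have four different pairs of signs, so they make up one sheet $U'$. By connectedness, $U$ and $U'$ exhaust the diagram. The face $\epsilon$ of $U$ is glued to the face $(-1)^a\epsilon$ of $U'$.

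If $U'\ne U$, this is the diagram of $\mathbb S_a$. If $U'=U$, then $a$ is odd, because the two sides of an edge belong to different faces, and this is the diagram of $\mathbb P_a$. Theorem 2 now identifies $M$.

Finally, let $\pi_1(M)$ be finite. The universal cover of $M$ is then closed, with Euler characteristic $2+b_2>0$, so $\chi(M)>0$. Likewise, if all points at infinity have type I, then every face has $r=1$, and $\chi(M)>0$ by (\ref{chi}). The spaces $\mathbb S_a$ and $\mathbb P_a$ have all these properties, and we arrive at the uniqueness theorem.

\medskip\noindent{\bf Theorem 3.} {\it For a closed Poincar\'e space $M$ the following conditions are equivalent:
\begin{enumerate}
\item the fundamental group of $M$ is finite;
\item $\chi(M)>0$;
\item all points at infinity have type I;
\item $M$ is isomorphic to $\mathbb S_a$ for some $a\ge1$, or to $\mathbb P_a$ for some odd $a$.
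\end{enumerate}
If in addition the translations vanish at infinity only to first order, then $M$ is the completion $\mathbb P_1$ of $R$-spacetime or its double cover $\mathbb S_1$.}

\medskip
The last statement holds because, by (\ref{Sa}), the translations vanish on $\tau=0$ to order exactly $a$.

Thus $S^4$ is the only simply connected closed four-manifold that carries an analytic Poincar\'e symmetry of this kind, and on it the symmetry is that of $R$-spacetime up to $t\to t^a$. Analyticity cannot be dropped from Theorem 1: the functions $w=e^{-1/u^2}$, $s=v$ solve (\ref{plane}) with smooth fields $E=\frac12u^3\partial_u+2v\partial_v$ and $Y=w\partial_v$, which are not in the list. The smooth case, and the global classification of non-compact Poincar\'e spaces, are not treated here.

\end{document}
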